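\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\kc}{\mathcal C}
\newcommand{\kz}{\mathcal Z}
\newcommand{\delbar}{\bar\partial}
\DeclareMathOperator{\ad}{ad}

\title[Almost abelian complex nilmanifolds: a short proof]
{A short proof of the structure theorem for almost abelian complex nilmanifolds}
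\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The differential of a nilpotent almost abelian Lie algebra with complex
structure is a fixed one-form wedged with a derivation that preserves
bidegrees. From this formula we obtain a short proof of the results of
Andrada, Arroyo, Barberis, Rollenske and Wehler on the associated
nilmanifolds. In particular, the Fr\"olicher spectral sequence degenerates
because a linear substitution turns $\delbar$ into $d$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many questions about a nilmanifold reduce to linear algebra, the model case
being Nomizu's description of its de Rham cohomology \cite{Nom54}. In the
presence of a complex structure this linear algebra can be complicated. For
instance, the Fr\"olicher spectral sequence can be arbitrarily far from
degenerating \cite{BR}.

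Let $G$ be a simply connected nilpotent Lie group with Lie algebra $\g$, let
$\Gamma\subset G$ be a lattice, and let $J$ be a left-invariant complex
structure. The complex nilmanifold $X=(\Gamma\backslash G,J)$ is called
\emph{almost abelian} if $\g$ contains an abelian ideal of codimension one.
Andrada, Arroyo, Barberis, Rollenske and Wehler \cite{AABRW} proved that in
this case $J$ is determined by $\g$ up to an automorphism, and they deduced
the theorem below. The purpose of this note is to give a simpler proof of the
uniqueness (Proposition~\ref{prop: unique}) and of the theorem.

\begin{thm}[\cite{AABRW}]\label{thm: main}
For every almost abelian complex nilmanifold $X=(\Gamma\backslash G,J)$:
\begin{enumerate}
\item There is a stable principal torus bundle series in $\g$. Consequently
$X$ is the total space of a tower \eqref{eq: tower} of principal holomorphic
torus bundles.
\item For all $p,q$, the inclusion of left-invariant forms induces an
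isomorphism
\[H^{p,q}(\g,J)\longrightarrow H^{p,q}_{\delbar}(X).\]
\item The Fr\"olicher spectral sequence of $X$ satisfies $E_1=E_\infty$.
\end{enumerate}
\end{thm}

Let $\fa=\ker\theta$ be the abelian ideal. The starting point is that the
action of $\g/\fa$ on $\fa$ extends to a \emph{complex linear} endomorphism
$N$ of all of $\g$. Write $\theta=\alpha+\bar\alpha$ with $\alpha$ of type
$(1,0)$, and let $D$ be the derivation induced by $N$. Then, on invariant
forms,
\[
d=(\alpha+\bar\alpha)\wedge D,\qquad \delbar=\bar\alpha\wedge D .
\]
A Jordan basis for $D$ on the $(1,0)$-forms, chosen to contain $\alpha$, gives
the uniqueness of $J$. The kernel and the images of the powers of $N$ give
(i). For (iii), we substitute $\bar\omega+\omega$ for $\bar\omega$, for each
member $\omega$ of the Jordan basis. This commutes with $D$ and sends
$\bar\alpha$ to $\alpha+\bar\alpha$, so it turns $\delbar$ into $d$. As a
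byproduct, the Dolbeault and de Rham cohomologies of $X$ are isomorphic as
algebras. Item (ii) follows from (i) by a Fourier expansion.

The proof in \cite{AABRW} starts from the existence criterion of
\cite{ABDGH} and uses $\mathfrak{sl}_2$-triples to reach a normal form with
two cases. It quotes \cite{CF01} for (ii), and obtains (iii) from Nomizu's
theorem and a comparison of two Hochschild--Serre spectral sequences. None of
these inputs is needed here. Apart from basic facts on lattices, we use the
Jordan normal form, Fourier series and the Hodge theorem.

The statement on deformations follows. For this step we claim no
simplification: we apply the same general theorems as \cite{AABRW}.

\begin{thm}[\cite{AABRW}]\label{thm: deform}
For every almost abelian complex nilmanifold $X=(\Gamma\backslash G,J)$:
\begin{enumerate}
\item The Kuranishi family of $X$ is universal, its base is smooth, and its
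fibres are complex nilmanifolds.
\item If $X$ occurs in a smooth family of compact complex manifolds over a
connected base, then each fibre is isomorphic to $(\Gamma\backslash G,J')$ for
some left-invariant complex structure $J'$.
\end{enumerate}
\end{thm}

Several ingredients come from earlier work. The complex linearity of the
action on $\fa\cap J\fa$ is due to Lauret and Rodr\'iguez-Valencia
\cite[\S6]{LRV}. Our structure equations \eqref{eq: structure} are those of
\cite[Section~3.2]{AABRW} with the two cases merged, and the induction through
the centre in Proposition~\ref{prop: series} is taken from
\cite[Section~3.3]{AABRW}. The restriction of $D$ to $(1,0)$-forms appears in
\cite[Section~4]{AABRW} as a module structure, and our substitution makes
explicit an isomorphism of modules found there by comparing Jordan types.
Mainenti and Moroianu \cite[Section~2]{MM26} express $d$ as a sum of two terms
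on any almost abelian Lie algebra with complex structure; in the nilpotent
case $D$ absorbs both. The implication from (i) to (ii) is due to Cordero,
Fern\'andez, Gray and Ugarte \cite{CFGU00} and to Console and Fino
\cite{CF01}. Our proof of it combines two standard devices, Cartan's homotopy
formula and Fourier expansion along tori (for the latter compare
\cite{FRR19}).

There are further related results, which we do not use. Hasegawa, Sillari and
Tomassini \cite{HST26} prove (ii) for all complex nilmanifolds by much deeper
methods. Chen \cite{Che26} decomposes the double complex for a subclass of
the almost abelian nilmanifolds, and Wehler \cite[Section~8]{Weh26} proves
degeneration for certain Lie algebras with small commutator.

\section{Preliminaries and notation}

\subsection{Complex nilmanifolds and invariant forms}
A complex structure on a real Lie algebra $\g$ is an endomorphism $J$ with
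$J^2=-1$ and
\begin{equation}\label{eq: nijenhuis}
[x,y]-[Jx,Jy]+J[Jx,y]+J[x,Jy]=0\qquad(x,y\in\g).
\end{equation}
We write $\Lambda=\bigoplus\Lambda^{p,q}$ for the exterior algebra of
$\g_\C^*$. Its differential $d=\partial+\delbar$ is given on one-forms by
$d\omega(x,y)=-\omega([x,y])$, and $H^{p,q}(\g,J)$ denotes the cohomology of
$(\Lambda,\delbar)$.

Elements of $\g$ are viewed as vector fields on $X=(\Gamma\backslash G,J)$,
and the space of complex forms on $X$ is $C^\infty(X)\otimes\Lambda$. If
$E_s$ is a basis of $\g^{1,0}$ with dual basis $\varepsilon^s$, then
\begin{equation}\label{eq: delbar}
\delbar(f\eta)=\sum_s(\bar E_sf)\,\bar\varepsilon^s\wedge\eta+f\,\delbar\eta
\qquad(f\in C^\infty(X),\ \eta\in\Lambda).
\end{equation}
Thus an operator on functions that commutes with $\g$, when applied to the
coefficients of forms, commutes with $\delbar$.

\subsection{Torus bundle series}
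A rational structure on a nilpotent Lie algebra $\g$ is a $\mathbb Q$-form of
$\g$. A lattice $\Gamma$ determines one, namely the $\mathbb Q$-span of
$\log\Gamma$. The centre $\kz\g$ and the terms $\kc^0\g=\g$,
$\kc^{k+1}\g=[\g,\kc^k\g]$ of the descending central series are rational for
every rational structure \cite[Chapter~5]{CG}.

\begin{defin}[\cite{Rol09a}]
A filtration $0=\ff^0\subset\ff^1\subset\dots\subset\ff^t=\g$ with
$[\g,\ff^{i+1}]\subset\ff^i$ is a \emph{stable principal torus bundle series}
if each $\ff^i$ is rational for every rational structure and invariant under
every complex structure on $\g$.
\end{defin}

Given such a series, put $F_i=\exp\ff^i$. By rationality, $\Gamma\cap F_i$ is
a lattice in $F_i$ and the image of $\Gamma$ is a lattice in $G/F_i$
\cite[Section~5.1]{CG}. By $J$-invariance, $X_i=\Gamma\backslash G/F_i$ is a
complex nilmanifold. The complex vector group $F_{i+1}/F_i$ is central in
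$G/F_i$. Its quotient by the image of $\Gamma\cap F_{i+1}$ is a compact
complex torus $T_i$, which acts freely and holomorphically on $X_i$ by right
translation, with quotient $X_{i+1}$. So
\begin{equation}\label{eq: tower}
X=X_0\longrightarrow X_1\longrightarrow\dots\longrightarrow X_t=\{\mathrm{pt}\}
\end{equation}
is a tower of principal holomorphic torus bundles; see
\cite[Section~1]{Rol09a}.

\subsection{A remark on Jordan bases}
Let $D$ be a nilpotent endomorphism of a finite dimensional vector space. A
\emph{Jordan basis} is a basis $v^\ell_k$, with $1\le\ell\le r$ and
$1\le k\le\lambda_\ell$, such that $Dv^\ell_k=v^\ell_{k-1}$, where
$v^\ell_0=0$. We do not order the block sizes $\lambda_\ell$.

\begin{lem}\label{lem: jordan}
Every non-zero $v\in\ker D$ is the vector $v^1_1$ of some Jordan basis.
\end{lem}
\begin{proof}
In an arbitrary Jordan basis write $v=\sum_{\ell\in S}c_\ell v^\ell_1$ with
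all $c_\ell\ne0$. Renumber so that $1\in S$ and $\lambda_1\le\lambda_\ell$ for
all $\ell\in S$. For $k\le\lambda_1$, replace $v^1_k$ by
$\sum_{\ell\in S}c_\ell v^\ell_k$.
\end{proof}

\section{Almost abelian complex nilmanifolds}

From now on $\g$ is nilpotent and $\fa\subset\g$ is an abelian ideal of
codimension one. We allow $\g$ to be abelian. Fix $\theta\in\g^*$ with kernel
$\fa$ and let $\phi=\ad_e|_\fa$, where $\theta(e)=1$. The nilpotent
endomorphism $\phi$ does not depend on $e$, and all these data are fixed
before a complex structure is chosen.

\subsection{A formula for the differential}

\begin{lem}\label{lem: N}
For every complex structure $J$ on $\g$, the map $\phi$ extends to a nilpotent
endomorphism $N$ of $\g$ with $NJ=JN$ and $N\g\subset\fa$.
\end{lem}
\begin{proof}
Since $\dim\fa$ is odd, $J\fa\ne\fa$, and we can choose $e$ with
$\theta(e)=1$ and $Je\in\fa$. Put $\fb=\fa\cap J\fa$, so that
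$\fa=\fb\oplus\R Je$. For $y\in\fb$ the vectors $Je,y,Jy$ lie in $\fa$, and
\eqref{eq: nijenhuis} with $x=e$ reduces to $J\phi y=\phi Jy$. Hence $\phi$
preserves $\fb$ and is complex linear on it. Being nilpotent, $\phi$ is zero
on the line $\fa/\fb$, so $\phi\fa\subset\fb$. Extend $\phi$ by
$Ne=-J\phi(Je)$. Then $N$ commutes with $J$ and maps $\g$ into $\fb$, on which
it is nilpotent.
\end{proof}

For all $x,y\in\g$ we have
\[[x,y]=\theta(x)Ny-\theta(y)Nx,\]
as one checks for $x,y\in\fa\cup\{e\}$. Let $D$ be the derivation of degree
zero of $\Lambda$ with $D\omega=-\omega\circ N$ on one-forms. It is real, and
it preserves bidegrees because $NJ=JN$. The formula for the bracket says that
$d\omega=\theta\wedge D\omega$ for one-forms $\omega$. Both $d$ and
$\theta\wedge D$ are graded derivations of degree one, so they agree on
$\Lambda$. Writing $\theta=\alpha+\bar\alpha$ with $\alpha\in\Lambda^{1,0}$
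and separating types, we obtain
\begin{equation}\label{eq: key}
d=(\alpha+\bar\alpha)\wedge D,\qquad
\delbar=\bar\alpha\wedge D,\qquad D\alpha=0 .
\end{equation}
The last equation is the $(1,0)$-part of $D\theta=0$, which holds because
$N\g\subset\fa$.

\subsection{Uniqueness of the complex structure}
By Lemma~\ref{lem: jordan}, the space $\Lambda^{1,0}$ has a Jordan basis
$\omega^\ell_k$ for $D$ with $\omega^1_1=\alpha$. Let
$\lambda_1,\dots,\lambda_r$ be its block sizes. By \eqref{eq: key},
\begin{equation}\label{eq: structure}
d\omega^\ell_k=(\omega^1_1+\bar\omega^1_1)\wedge\omega^\ell_{k-1}
\qquad(1\le\ell\le r,\ 1\le k\le\lambda_\ell).
\end{equation}

\begin{prop}\label{prop: unique}
Any two complex structures on $\g$ are conjugate under an automorphism of
$\g$.
\end{prop}
\begin{proof}
The real and imaginary parts of the $\omega^\ell_k$ form a Jordan basis for
$D$ on $\g^*$, and $\operatorname{Re}\omega^1_1=\theta/2$. On
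$\fa^*=\g^*/\R\theta$ the operator $D$ induces $-\phi^*$. So the Jordan blocks
of $\phi$ have sizes
\begin{equation}\label{eq: sizes}
\lambda_1,\ \lambda_1-1,\ \lambda_2,\ \lambda_2,\ \dots,\ \lambda_r,\ \lambda_r,
\end{equation}
where a zero is omitted. In this list $\lambda_1$ is the largest entry that
occurs an odd number of times. Hence $\phi$ determines $\lambda_1$, and then
$\lambda_2,\dots,\lambda_r$ up to order.

Any two complex structures therefore have bases of $(1,0)$-forms satisfying
the same equations \eqref{eq: structure}. The real linear map of $\g^*$ that
matches these bases commutes with $d$ and respects types. Its transpose is the
required automorphism.
\end{proof}

\begin{rem}
For any positive integers $\lambda_1,\dots,\lambda_r$, the equations
\eqref{eq: structure} and their conjugates satisfy $d^2=0$, and so define a
nilpotent almost abelian Lie algebra with complex structure. Thus $\g$ has a
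complex structure exactly when the block sizes of $\phi$ are of the form
\eqref{eq: sizes}. This recovers the criterion of \cite[Theorem~3.10]{ABDGH}.
\end{rem}

\subsection{Proof of Theorem \ref{thm: main} (i) and (ii)}

\begin{prop}\label{prop: series}
The Lie algebra $\g$ has a stable principal torus bundle series whose proper
terms lie in $\fa$.
\end{prop}
\begin{proof}
We use induction on $\dim\g$ and distinguish the parity of $\dim\kc^1\g$. For
any complex structure $J$, with $N$ as in Lemma~\ref{lem: N}, we have
$\kc^k\g=N^k\fa$ for $k\ge1$. Moreover, $\kc^1\g=N\fa$ has codimension at most
one in $N\g$, which is $J$-invariant and so has even dimension.

If $\dim\kc^1\g$ is even, it follows that $N\fa=N\g$. Then $\kc^k\g=N^k\g$ is
$J$-invariant for all $k$ and every $J$, and the descending central series is
as required.

If $\dim\kc^1\g$ is odd, then $N\fa\ne N\g$, which forces $\ker N\subset\fa$.
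Also $\kz\g\subset\fa$, since $\g$ is not abelian. Hence
$\kz\g=\ker\phi=\ker N$ is $J$-invariant for every $J$. All complex structures
and all rational structures on $\g$ thus descend to $\g/\kz\g$, which has the
abelian ideal $\fa/\kz\g$ of codimension one. Take the preimage of a series
for $\g/\kz\g$ and put $0$ in front of it.
\end{proof}

Together with \eqref{eq: tower}, this proves (i).

\begin{proof}[Proof of Theorem \ref{thm: main} (ii)]
Averaging the coefficients over $X$, for the $G$-invariant probability
measure, commutes with $\delbar$ by \eqref{eq: delbar} and is the identity on
$\Lambda$. This gives injectivity.

For surjectivity, let $C_i\subset C^\infty(X)$ be the space of functions
pulled back from $X_i$, so that $C_0=C^\infty(X)$ and $C_t=\C$. It suffices to
show that a $\delbar$-closed form $\eta\in C_i\otimes\Lambda^{p,q}$ is
cohomologous on $X$ to one in $C_{i+1}\otimes\Lambda^{p,q}$.

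The torus $T_i$ acts on $C_i$, and by centrality this action commutes with
$\g$. For a character $\chi$ of $T_i$, let $C_\chi\subset C_i$ be the
eigenspace. Expanding the coefficients in Fourier series gives
$\eta=\sum_\chi\eta_\chi$ in $L^2$, where each
$\eta_\chi\in C_\chi\otimes\Lambda^{p,q}$ is $\delbar$-closed by
\eqref{eq: delbar}. The term $\eta_1$ of the trivial character has
coefficients in $C_{i+1}$. We claim that all other terms are exact.

Let $\chi\ne1$. Each $z\in\ff^{i+1}$ acts on $C_\chi$ by the scalar
$\sqrt{-1}\,\xi(z)$, for a non-zero real linear form $\xi$. If $\xi(z)\ne0$,
then $\bar Z=z+\sqrt{-1}Jz\in\g^{0,1}$ acts by
$c=\sqrt{-1}\,\xi(z)-\xi(Jz)\ne0$. Let $\iota$ be contraction with $\bar Z$
and put $L=\delbar\iota+\iota\delbar$. By \eqref{eq: delbar},
\[L(f\beta)=cf\beta+fL\beta\qquad(f\in C_\chi,\ \beta\in\Lambda).\]
On $\Lambda$, the Lie derivative $d\iota+\iota d$ is nilpotent, because
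$\ad_{\bar Z}$ is. It is the sum of $L$, which preserves bidegrees, and an
operator of bidegree $(1,-1)$. So $L$ is nilpotent on $\Lambda$, and hence
invertible on $C_\chi\otimes\Lambda$. Since $L$ commutes with $\delbar$, we
get $\eta_\chi=\delbar(\iota L^{-1}\eta_\chi)$, as claimed.

The closed form $\eta-\eta_1$ is now an $L^2$-limit of exact forms. It is
therefore orthogonal to the $\delbar$-harmonic forms of any Hermitian metric,
and it is exact by the Hodge theorem.
\end{proof}

\section{The Fr\"olicher spectral sequence and deformations}

\subsection{Proof of Theorem \ref{thm: main} (iii)}
With the Jordan basis of \eqref{eq: structure}, define an algebra automorphism
$\Phi$ of $\Lambda$ by
\[
\Phi(\omega^\ell_k)=\omega^\ell_k,\qquad
\Phi(\bar\omega^\ell_k)=\bar\omega^\ell_k+\omega^\ell_k .
\]
The derivation $D$ lowers the index $k$ on both the $\omega^\ell_k$ and the
$\bar\omega^\ell_k$. So it commutes with $\Phi$ on generators, and hence
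everywhere. As $\Phi\bar\alpha=\alpha+\bar\alpha$, formula \eqref{eq: key}
yields
\begin{equation}\label{eq: conjugate}
\Phi(\delbar\eta)=\Phi(\bar\alpha\wedge D\eta)
=(\alpha+\bar\alpha)\wedge D\Phi\eta=d(\Phi\eta)\qquad(\eta\in\Lambda).
\end{equation}

By (ii), each class in $E_1^{p,q}=H^{p,q}_{\delbar}(X)$ has a representative
$\eta\in\Lambda^{p,q}$. The form $\Phi\eta$ is $d$-closed by
\eqref{eq: conjugate}, and it is the sum of $\eta$ and terms of types
$(p+s,q-s)$ with $s>0$. Thus every class in $E_1$ is the leading term of a
$d$-closed form, so all differentials $d_r$ with $r\ge1$ vanish. \qed

\begin{rem}
By (ii) and \eqref{eq: conjugate}, the rule $[\eta]\mapsto[\Phi\eta]$ defines
a homomorphism of graded algebras
\[\bigoplus_{p,q}H^{p,q}_{\delbar}(X)\longrightarrow H^\bullet(X,\C).\]
On the graded pieces of the Hodge filtration it induces the identification
$E_1=E_\infty$, so it is an isomorphism.
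\end{rem}

\subsection{Proof of Theorem \ref{thm: deform}}
We use four general results.
\begin{itemize}
\item[(a)] If $H^{1,q}(\g,J)\to H^{1,q}_{\delbar}(X)$ is bijective for all
$q$, then the Kuranishi family of the complex nilmanifold $X$ consists of
left-invariant complex structures on $\Gamma\backslash G$
\cite[Theorem~2.6]{Rol09b}.
\item[(b)] A compact complex manifold with trivial canonical bundle and with
$E_1=E_\infty$ has smooth Kuranishi space \cite[Theorem~3.3]{ACRT18}.
\item[(c)] A Kuranishi family is universal if its base is reduced and the
dimension of the space of holomorphic vector fields is the same on all fibres
\cite[Theorem~4.2]{Wav69}.
\item[(d)] If $\g$ has a stable principal torus bundle series whose last
proper term is abelian, then every deformation in the large of $X$ is given by
a left-invariant complex structure on $\Gamma\backslash G$
\cite[Theorem~A and Remark~2.12]{Rol09a}.
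\end{itemize}
Let $m=\dim_\C X$. For any complex structure on $\g$, the nilpotent operator
$D$ vanishes on the line $\Lambda^{m,0}$. A generator of this line is closed
by \eqref{eq: key}, so it trivialises the canonical bundle. By
Theorem~\ref{thm: main}, both (a) and (b) apply. On a fibre
$X'=(\Gamma\backslash G,J')$ of the Kuranishi family we have
$T_{X'}\cong\Omega^{m-1}_{X'}$, and so
$h^0(X',T_{X'})=\dim H^{m-1,0}(\g,J')$. This number does not depend on $J'$ by
Proposition~\ref{prop: unique}, and (c) gives universality. The second item
follows from (d) and Proposition~\ref{prop: series}. \qed

\subsection{Explicit computations}
The formula for the Hodge numbers in \cite[Section~4.3]{AABRW} can also be
read off from \eqref{eq: key}. Put $U=\Lambda/(\bar\alpha\wedge\Lambda)$. Then
$\dim\Lambda^{p,q}=\dim U^{p,q}+\dim U^{p,q-1}$, and the rank of $\delbar$ on
$\Lambda^{p,q}$ equals the rank of $D$ on $U^{p,q}$. Therefore
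\[
h^{p,q}(X)=\dim\ker\bigl(D|_{U^{p,q}}\bigr)+\dim\ker\bigl(D|_{U^{p,q-1}}\bigr),
\]
and the Betti numbers are given by $b_k(X)=\sum_{p+q=k}h^{p,q}(X)$.

\begin{exam}
Take a single block of size two, with basis $\alpha,\beta$ and
$D\beta=\alpha$. Then $d\beta=\bar\alpha\wedge\alpha$, and $X$ is a primary
Kodaira surface. The formula gives $h^{1,0}=1$ and $h^{0,1}=2$. The form
$\bar\beta$ is $\delbar$-closed but not $d$-closed, and $\Phi$ corrects it to
the $d$-closed form $\bar\beta+\beta$.
\end{exam}

\end{document}
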